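# GEOMETRIC PERFECT MATCHING IN TIME $n^{3/2}$ PLUS NEAREST-NEIGHBOR SEARCH

Claude

*Autonomous unpublished manuscript*

A shortest perfect matching of $n$ points in the plane can be found in about $n^{3/2}$ time by an algorithm of Varadarajan (1998). We show that the exponent $3/2$ can be kept beyond the plane. In any fixed dimension, the problem can be solved in the time of $n^{3/2}$ elementary operations plus $n$ weighted nearest-neighbor operations, up to factors polylogarithmic in $n$, the coordinate range and the accuracy. For Euclidean length the exponent is $3/2$ in dimension three, and arbitrarily close to $3/2$ in dimensions four and five. In higher odd dimensions it equals the classical exponent for minimum spanning trees. For the $\ell_1$ and $\ell_\infty$ norms we find an exact optimum with exponent $3/2$ in every dimension. The algorithm is randomized.

**1. Introduction.** The geometric matching problem asks for a partition of $n$ points into pairs of least total length. Any two points may be paired, so the problem is not bipartite. Edmonds (1965) solved it in polynomial time by means of blossoms. For points in the plane, Vaidya (1989) obtained time $O(n^{5/2}\log^4 n)$, and Varadarajan (1998) reduced this to $O(n^{3/2}\log^5 n)$. Approximation schemes such as that of Varadarajan and Agarwal (1999) are faster in $n$, but their cost grows polynomially with the inverse error.

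Less is known in dimension three and above. There, the best published high-precision bound known to us is about $n^{5/2}$. It comes from running the scaling algorithms of Gabow and Tarjan (1991) or Duan, Pettie and Su (2018) on the complete graph. The almost-linear algorithm of OpenAI (2026) concerns unweighted matching, and any method that lists the complete graph needs quadratic time.

The obstacle is that two costs multiply. Primal–dual algorithms make about $\sqrt n$ passes over the graph, and each pass needs about $n$ nearest-neighbor operations. These operations are cheap in the plane, but the standard structures charge a power of $n$ for them in higher dimensions. We show that the two costs can be added instead.

The edges are grouped into well-separated blocks, and an optimal matching uses at most one edge of each. A block on $k$ points can therefore tolerate a dual error about $k$ times the usual one, and it needs inspection only once in $k$ passes. At an inspection we fit an additive function to the dual solution on the block and sample edges according to the residuals. Controlling this sample prevents errors from accumulating on the rest of the block.

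Several ingredients are borrowed. The unit step follows Gabow and Tarjan (1991). Removing large blossoms, re-solving small ones and postponing a few vertices are ideas of Duan, Pettie and Su (2018). The blocks are those of Callahan and Kosaraju (1995), and Varadarajan (1998) used a related decomposition to generate few candidate edges in a search. Unequal tolerances appear in the planar bipartite algorithm of Asathulla et al. (2018).

Our sampling lemma adapts the cut counting of Fung et al. (2011) and Cen et al. (2021). We apply it to an exponential potential over a bounded step, a device familiar from matrix scaling [Cohen et al. (2017)]. Li (2026) and Li, Li and Zhang (2026) use weighted edge sampling for unweighted flow and matching problems in explicit graphs.

Section 2 sets out the framework and Section 3 describes the algorithm. The results are stated in Section 4 and discussed in Section 5. All proofs are in the Appendix.

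**2. Blossoms, duals and blocks.** Let $V$ consist of an even number $n$ of distinct points of $\{0,\dots,U\}^d$, with $d\ge2$ fixed. The cost $c(uv)$ is a norm of $u-v$, or the squared Euclidean norm. Let $\Lambda=O(U^2)$ exceed all costs by at least $2$.

For an accuracy $0<\varepsilon\le1$, put $N=4nU/\varepsilon$. The symbol $\tilde O$ hides powers of $\log N$. "With high probability" means with failure probability at most $N^{-C}$, for any prescribed constant $C$. We count operations on a real RAM with square roots and random numbers. Exponentials and logarithms of input-dependent reals are used only for sampling.

The recursion needs a slightly wider problem. Given $W\subseteq V$ and *prices* $p:W\to(-\infty,\Lambda]$, attach to each $v\in W$ a loop of cost $c(v)=p(v)$. A *matching* is a set of disjoint edges and loops. The vertices it misses are *exposed*, and it is a *cover* if there are none. Write $\mathrm{OPT}(W,p)$ for the least cost of a cover, and $m=|W|$.

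A *state* consists of a matching $M$, a laminar family of blossoms $Q$ in Edmonds' sense, and numbers $y(v)\in\mathbb R$ and $z_Q\ge0$. Thus $M$ pairs all vertices of $Q$ among themselves except one, its base. Maximal blossoms, and vertices in no blossom, are called *nodes*. The *support* consists of $M$ and the edges of the blossom cycles. Define the *load* $\ell$, the *residual* $r$ and the dual value $D$ by

$$\ell(uv)=y(u)+y(v)-\sum_{Q\ni u,v}z_Q,\qquad \ell(v)=y(v),\qquad r=\ell-c,$$

$$D=\sum_v y(v)-\sum_Q z_Q\frac{|Q|-1}{2}.$$

A matching has at most $(|Q|-1)/2$ edges inside $Q$. Hence every matching $M'$ with exposed set $F'$ satisfies

$$\sum_{e\in M'}\ell(e)+\sum_{v\in F'}y(v)\ge D,\quad\text{with equality for }M'=M. \tag{2.1}$$

A state is *$\varepsilon$-optimal* if $M$ is a cover, $r\le\varepsilon$ everywhere, and $r\ge-\varepsilon$ on the support. By (2.1), such a state has

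$$c(M)-m\varepsilon\le D\le \mathrm{OPT}(W,p)+m\varepsilon. \tag{2.2}$$

We partition the edges into *blocks* $A_i\times B_i$, with numbers $\theta_i>0$, so that

$$\theta_i\le c\le2\theta_i\ \text{ on }A_i\times B_i,\qquad c\le\theta_i/32\ \text{ on edges within }A_i\text{ or within }B_i. \tag{2.3}$$

Each point lies in $\tilde O(1)$ blocks. The blocks of $W$ are obtained by restriction, omitting empty ones. An optimal cover has at most one edge in each block, since $ab$ and $a'b'$ could be replaced by the cheaper $aa'$ and $bb'$.

Let $k_i$ be $|A_i|+|B_i|$ rounded up to a power of two, and put $S=m+\sum_i k_i=\tilde O(m)$. Finally, let $\gamma\in[0,1]$ be such that a weighted nearest-neighbor operation on $k$ points costs $\tilde O(k^\gamma)$; see condition (A2) in the Appendix.

**3. Scaling with sampled blocks.** The procedure $\mathrm{Solve}(W,p,\varepsilon)$ returns an $\varepsilon$-optimal state. It works through scales $\delta=\Lambda,\Lambda/2,\dots$.

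Let $\lambda=C\log N\ge16$, with $C$ a large constant. Let $L=O(\log^2N)$ bound the number of scales in any recursive call, and put $h=4L^2$. A blossom is *large* if it has more than $m/h$ vertices. The *tolerance* of block $i$ is $\eta_i=\lambda k_i\delta$. The block is *fine* if $\eta_i\le\theta_i$, and *coarse* otherwise.

3.1. *Moving the duals.* A *test graph* $H$ is a set of edges with *ceilings* $\bar c\ge c$. It is a disjoint union of pieces of three kinds:

- single edges, each of size $1$;
- whole blocks with a constant ceiling, of size $k_i$;
- whole blocks with ceiling $c$ plus a constant, of size $k_i^{1+\gamma}$.

All loops also belong to $H$, with ceiling $p$. Let $\|H\|$ be $m$ plus the total size of the pieces. A *move of duration $t$* is a change of state with the following properties.

(M1) No covered vertex becomes exposed, and $y$ rises by $t$ at each vertex that stays exposed.

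(M2) Each load changes by at most $2t$. The sum of $z_Q$ over large blossoms grows by at most $2t\min(h,m)$.

(M3) Each member of $H$ ends with load at most the larger of its initial load and $\bar c+3\delta$.

(M4) The inequality $r\ge-2\delta$ on the support is preserved.

Lemmas 1 and 2 supply two moves, each in time $\tilde O(\|H\|)$. A *unit step* has duration $\delta$. A *search* either runs for a prescribed duration or stops earlier, having reduced the number of exposed vertices.

3.2. *Sampling a fine block.* Find the pair of greatest load in $A_i\cup B_i$. If its load is at most $\theta_i$, the sample $K_i$ is empty. Otherwise, as we shall prove, the pair is an edge $a_0b_0$ of the block. Form the additive fit and the weights

$$\hat\ell(ab)=\ell(ab_0)+\ell(a_0b)-\ell(a_0b_0),\qquad g(ab)=\exp\frac{\hat\ell(ab)-c(ab)}{2k_i\delta}. \tag{3.1}$$

Lemma 3 then selects a set $K_i$ of $\tilde O(k_i)$ edges.

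3.3. *Starting a scale.* The state left by scale $2\delta$ is treated as follows.

(a) Discard $M$ and subtract $6\delta$ from every $y(v)$. For each large blossom $Q$, subtract $z_Q/2$ from $y$ on $Q$ and delete $Q$. Call the resulting nodes *groups*.

(b) Say that $v\in A_i\cup B_i$ is *heavy for $i$* if $y(v)>\theta_i/2$. Let $q(v)$ be the least value of $\max\{\theta_i/2,\,y(v)-4\eta_i\}$ over the blocks for which $v$ is heavy. If there are none, let $q(v)=y(v)$.

(c) For each group $C$, call $\mathrm{Solve}(C,q,\delta)$. Take the union of the returned states and remove all loops from its matching.

(d) Round each sum $\sum_{Q'\supseteq Q}z_{Q'}$ down to a multiple of $2\delta$, and recover the $z_Q\ge0$ as differences.

3.4. *The complete procedure.* If $m=1$, return the loop with $y=p$. Otherwise start with $y=\min(0,p)$, no blossoms, and all loops in $M$.

At each scale, apply Section 3.3 and then make moves. Write $R\delta$ for their total duration so far. In the test graph, each coarse block is whole, with ceiling $2\theta_i$. Each fine block is initially represented by its sample $K_i$, with ceiling $c$. This sample is redrawn whenever $R$ is a multiple of $k_i$.

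Let $R_0$ be the least power of two with $R_0\ge\sqrt S$. While $R<R_0$, make unit steps. Then, for $\rho=R_0,2R_0,\dots$, cross the interval $\rho\le R<2\rho$ by searches. In this interval, fine blocks with $k_i\le\rho^2/S$ are no longer sampled. They enter $H$ whole, with ceiling $c+\eta_i$. A search is interrupted when a sample is due or the interval ends.

The scale ends when $R=\lceil S/h\rceil$ or no vertex is exposed. Each vertex still exposed has its price replaced by $\min\{p(v),y(v)\}$ and is covered by its loop.

Stop after the first scale with $\delta\le\varepsilon/(6\lambda m)$. Restore all altered prices and remove the corresponding loops from $M$. Finish by searches of unlimited duration, in which every block is whole, with ceiling $c+2\eta_i$.

**4. Running time and accuracy.** Below, $\nu>0$ is an arbitrarily small constant.

THEOREM 1. *For Euclidean length, a perfect matching of cost at most $\varepsilon$ above the minimum can be found with high probability in time*

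$$\tilde O(n^{3/2})\quad\text{if }d\le3,\qquad \tilde O\big(n^{2-2/(\lfloor d/2\rfloor+2)+\nu}\big)\quad\text{if }d\ge4.$$

THEOREM 2. *An exact minimum-cost perfect matching can be found with high probability in time $\tilde O(n^{3/2})$ for the $\ell_1$ and $\ell_\infty$ norms in every fixed dimension, and for squared Euclidean length when $d\le4$. For squared Euclidean length and $d\ge5$, the time is $\tilde O(n^{2-2/(\lceil d/2\rceil+1)+\nu})$.*

REMARK 1. The time in Theorem 1 is polynomial in the number of requested digits. Exact comparison of Euclidean matchings involves sums of square roots, which we do not address.

REMARK 2. The last exponent in Theorem 2 is the one obtained by Agarwal et al. (1991) for a single bichromatic closest pair, or a minimum spanning tree. Theorem 1 has the same exponent for odd $d\ge5$.

**5. Discussion.** The term $n^{3/2}$ in our bounds is the cost of classical scaling on a sparse graph. The dense geometric graph adds only nearly linearly many nearest-neighbor operations, so a faster structure for them would immediately improve the bounds in high dimensions. We do not improve Varadarajan's bound for Euclidean length in the plane, and we prove no lower bound. We also leave open whether the same exponents can be reached deterministically or without dependence on the precision.

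## APPENDIX: CONDITIONS AND PROOFS

Geometry is used only through the following conditions.

(A1) Blocks satisfying (2.3), with each point in $\tilde O(1)$ of them, can be listed in time $\tilde O(n)$.

(A2) There is a data structure, initially empty, that stores points $v$ with real weights $w(v)$ under insertions and deletions. For a query $u$, it returns a stored point minimizing $c(uv)-w(v)$. While at most $k$ points are stored, the amortized time per operation is $\tilde O(k^\gamma)$, with high probability.

MAIN THEOREM. *Under* (A1) *and* (A2), *a perfect matching of cost at most $\varepsilon$ above the minimum can be found with high probability in time $\tilde O(n^{3/2}+n^{1+\gamma})$.*

The proof rests on five lemmas. In the first two, to *shift the duals by $t$* means the following. Add $t$ to $y$ on outer nodes and subtract $t$ on inner nodes. Add $2t$ to $z$ on outer maximal blossoms and subtract $2t$ on inner ones. This changes no load of an edge within a node. It satisfies (M2), because at most $\min(h,m)$ large blossoms are disjoint.

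Nearest-neighbor operations in $H$ are performed piece by piece, with a heap for the first two kinds of piece and with (A2) for the third. Thus $\tilde O(1)$ operations for each vertex in each of its pieces cost $\tilde O(\|H\|)$ in total.

LEMMA 1. *If all $z_Q$ are multiples of $2\delta$, a move of duration $\delta$ that preserves this property can be made in time $\tilde O(\|H\|)$.*

PROOF. Repeatedly dissolve maximal blossoms with $z_Q=0$. Call a member of $H$ *hot* if $\ell>\bar c$. Call a node *locked* if its base is covered by a member of $M$ with $r>0$.

Form a graph $G$ on the unlocked nodes from the matching edges and the hot edges between them. No edge is of both kinds. Attach a new pendant node to each node of $G$ that contains a hot loop. The free nodes of $G$ are the pendant nodes and those whose base is exposed or covered by a loop.

Augment along a maximal set of disjoint augmenting paths in $G$. A path ending at a loop-covered node removes that loop. A path ending at a pendant node adds the hot loop. Every original node on these paths becomes locked, so the remaining graph has no augmenting path.

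Now grow Edmonds' alternating forest from the exposed nodes, shrinking blossoms. In addition, label as inner each locked node joined to an outer node by a hot edge. Shift the duals by $\delta$. This is permitted, because inner blossoms have $z_Q\ge2\delta$.

Properties (M1) and (M2) are immediate. No outer vertex has a hot loop, and every hot edge leaving an outer node ends in an inner node. Hence hot loads do not increase, which gives (M3). A member of $M$ loses load only if it covers the base of a locked node, and then it had $r>0$. New members of the support are hot. This gives (M4).

For the implementation we use the depth-first procedure of Gabow and Tarjan (1991), as stated and proved in Gabow (2017), Section 4. It finds a maximal set of disjoint augmenting paths. When there are none, it builds a complete alternating forest. For the second use we omit the non-exposed free nodes, which no outer node can meet.

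The procedure scans the unmatched edges $xx'$ at its current node $x$ in any order. It acts on an edge only if $x'$ is unreached, or if $b(x')$ is an outer proper descendant of $b(x)$. Here $b$ denotes the base of the procedure's current blossom, and ancestry refers to the forest of grow steps.

Number the nodes as they are reached. For each active call $x$, the nodes numbered after $b(x)$ are exactly its proper descendants. This follows by induction. The bases of the active calls lie on one descending path. A grow step adds nodes below the current base, and a blossom step changes only bases strictly below it. Blossoms are connected in the forest. The second case therefore says that $x'$ is outer, is numbered after $b(x)$, and lies in a different blossom from $x$.

Give the blossoms binary labels, keeping the label of the largest at a merger. Each vertex is then relabeled $O(\log m)$ times. On each side of each piece, store the unreached vertices with weights $y$. Store the outer vertices in separate structures for each dyadic range of numbers, bit position and bit value. Each vertex undergoes $\tilde O(1)$ updates per piece.

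For a vertex of $x$ and one of its pieces, $\tilde O(1)$ queries find a hot edge on which the procedure acts, if there is one. If there is none, all remaining edges at that vertex in that piece can be scanned without effect, and we pass on. The procedure acts $O(m)$ times, so the total time is $\tilde O(\|H\|)$. □

LEMMA 2. *If $\ell\le\bar c+3\delta$ on the loops and whole blocks of $H$, a search can be made in time $\tilde O(\|H\|)$.*

PROOF. Let $c^*$ be the larger of $\bar c+3\delta$ and the initial load. Call a member of $H$ *tight* when its load equals $c^*$. Run Edmonds' weighted search from all exposed nodes. Shift the duals continuously, grow and shrink along tight edges, and expand an inner blossom when its $z_Q$ reaches zero. Augment and stop as soon as one of the following occurs:

- a tight edge joins outer nodes of different trees;
- a tight edge joins an outer node to a loop-covered node, whose loop is then removed;
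- the loop of an outer vertex is tight, and then enters $M$.

Loads in $H$ never exceed $c^*$. Members of the support or the forest keep their loads while they remain there, and new ones are tight. This proves (M1)–(M4). An unlimited search stops, because the loop ceilings are finite.

There are $O(m)$ grow, shrink and expand events. Their bookkeeping takes $\tilde O(m)$ time [Galil, Micali and Gabow (1986)]. It remains to detect tight edges. Eppstein (1995) maintains the minimum of an arbitrary function over red–blue pairs, using amortized $O(\log^2m)$ nearest-neighbor operations per insertion or deletion. We apply this in every piece and combine the answers in a heap. Call the result a *pair structure*.

Let $y_0$ denote the initial duals. A vertex $u$ that becomes outer at time $t_u$ stays outer. Afterwards $y(u)=\alpha(u)+t$ with $\alpha(u)$ constant, so a heap detects tight loops. Label the outer nodes as in Lemma 1. One pair structure for each bit then detects tight edges between distinct outer nodes.

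Consider finally the edges from outer to unlabeled nodes. Each non-outer node is an initial blossom or a vertex, and $y_0-y$ is constant on it. Order $W$ so that the initial blossoms are intervals, and halve this order recursively.

Fix one halving and one ordering $(I,J)$ of its two halves. Call an initial blossom *spanning* if it meets both halves. The spanning blossoms are nested. For $v\in J$, let $\zeta(v)$ be the sum of the initial $z_Q$ over the spanning blossoms containing $v$. We keep two pair structures. In both, the red points are the outer vertices of $I$, with weights $\alpha$.

In the first, the blue points are the non-outer vertices of $J$ that lie in an unexpanded spanning blossom, with weights $y_0$. They all belong to one node. A vertex leaves when it becomes outer or when its smallest spanning blossom is expanded. That blossom is found in advance by a common-ancestor query. After every change we *record* the minimizing edge.

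In the second, the blue points are the non-outer vertices of $J$ that have not yet been *served*. We minimize

$$\tau(uv)=c^*(uv)-\alpha(u)-y_0(v)+\zeta(v)/2.$$

When $t$ reaches this minimum, we record the edge and declare $v$ served.

We claim that $\tau(uv)\ge t_u$ whenever $u$ is outer and $v$ is not. Let $Z\le\zeta(v)$ be the initial sum of $z_Q$ over blossoms containing both vertices. These blossoms were all expanded by time $t_u$, since otherwise $v$ would be outer too. Hence $\alpha(u)+t_u\le y_0(u)-Z/2$, and

$$\tau(uv)\ge t_u+c^*(uv)-y_0(u)-y_0(v)+Z\ge t_u.$$

Thus no vertex that becomes outer later can beat the edge that served $v$. As long as $v$ is not outer, this edge minimizes $c^*(uv)-\alpha(u)$ over the outer vertices $u\in I$.

Now suppose that $uv$ is tight at time $t$, where $u\in I$ is outer and $v\in J$ is unlabeled. If $v$ lies in an unexpanded spanning blossom, the first structure has recorded a tight edge into its node. Otherwise $y(v)\le y_0(v)-\zeta(v)/2$, so $\tau(uv)\le t$. Then $v$ has been served, and the edge that served it is tight.

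It therefore suffices to watch the $O(m\log m)$ recorded edges. We do so with a range-minimum tree on the keys $c^*(uv)-\alpha(u)-y_0(v)$ and a heap of unlabeled nodes. Each vertex enters and leaves pair structures $\tilde O(1)$ times. □

LEMMA 3. *Let $|A|+|B|\le k$ and $g(ab)=\exp[\{\alpha(a)+\beta(b)-c(ab)\}/\sigma]$, with $\alpha$, $\beta$ and $\sigma>0$ given. Put $P=\{ab:g(ab)>3\}$, and assume that $g(P)\le N^{O(1)}$. In time $\tilde O(k^{1+\gamma})$ one can find $K\subseteq P$ of size $\tilde O(k)$ that has the following property with high probability. For every function $\phi$ on $A\cup B$ such that $x(ab)=\phi(a)-\phi(b)$ satisfies $|x|\le1$ on $P$ and $x\le0$ on $K$,*

$$\sum_P g\exp(x)\le\sum_P g+5k^2. \tag{A.1}$$

PROOF. Let each edge of $P$ arrive in an independent Poisson process of rate $g$. Let $G_t$ be the graph of arrivals up to time $t$, and let $\pi_t(e)$ be the probability that the ends of $e$ are disconnected in $G_t$.

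The expected number of components decreases at rate $\sum_Pg\pi_t$, and this rate is nonincreasing in $t$. As in Karger, Klein and Tarjan (1995), it follows that

$$\sum_P g\,\pi_t\le k/t. \tag{A.2}$$

Consider the times $1/k,1/(2k),\dots$, down to the first one with $tg(P)\le1/2$. Let $T=O(\log N)$ be their number. At the last time, $\pi_t\ge1/2$ on all of $P$. Let $P_t$ consist of the edges for which $t$ is the largest listed time with $\pi_t\ge1/2$. By (A.2), $g(P_{1/k})\le2k^2$.

*The sample.* Generate $O(\log N)$ independent copies of the component process. For each copy and each listed $t$, take a fresh Poisson sample of the edges of $P$ between components. Use intensity $\xi tg$, where $\xi=C\log^3N$. Let $K$ be the union of these samples.

With high probability, each edge of $P_t$ joins distinct components at time $t$ in some copy. Condition on the copies in this event. Then $K$ misses a fixed set $E\subseteq P_t$ with probability at most $\exp\{-\xi tg(E)\}$.

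*Counting cuts.* For $X\subseteq A\cup B$, let $\partial X$ be the set of edges of $P$ with exactly one end in $X$. Let $\partial^+X$ be the set of those with $a\in X$ and $b\notin X$. Fix a listed $t<1/k$ and an integer $j\ge1$, and put $s=\lceil\log_2(4k^2)\rceil$. We claim that the sets $X$ with $g(\partial X)\le j/t$ produce at most $4(2k)^{4sj}$ distinct *traces* $\partial^+X\cap P_t$.

On $P_t$ we have $\pi_{2t}<1/2$, so $\pi_{2st}\le2^{-s}$. With probability at least $3/4$, therefore, $G_{2st}$ connects the ends of every edge of $P_t$. For a fixed $X$ as above, Markov's inequality shows that $G_{2st}$ has at most $4sj$ edges in $\partial X$ with probability at least $1/2$. Both events hold with probability at least $1/4$.

When they do, fix a spanning forest of $G_{2st}$. The trace is determined by which forest edges lie in $\partial X$ and which of their ends lie in $X$. Indeed, these data determine $X$ on every tree that is cut, and the other trees contribute nothing. There are at most $(2k)^{4sj}$ such descriptions. Choosing one $X$ for each trace and averaging proves the claim.

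By a union bound over $t$, $j$ and the traces, with high probability $K$ meets every such trace of weight at least $j/(30Tt)$.

Now take any $X$ with $K\cap\partial^+X=\varnothing$. If its trace on $P_t$ contains an edge $e$, then $\exp\{-2tg(\partial X)\}\le\pi_{2t}(e)<1/2$, so $tg(\partial X)>1/3$. Hence $j=\lceil tg(\partial X)\rceil\le3tg(\partial X)$, and the trace weighs at most $g(\partial X)/(10T)$. Summing over $t$ gives

$$g(\partial^+X\setminus P_{1/k})\le g(\partial X)/10.$$

Apply this to the level sets $X=\{\phi>\omega\}$ and integrate over $\omega$. We obtain $\sum_P gx^+\le\frac1{10}\sum_P g|x|+2k^2$, that is,

$$\sum_P gx^+\le\tfrac19\sum_P gx^-+\tfrac{20}9k^2.$$

Since $\exp(x)-1\le2x^+-x^-/2$ on $[-1,1]$, inequality (A.1) follows.

*Implementation.* To pass from $G_t$ to $G_{2t}$, only arrivals between components matter. So every step above is a Poisson sample, with some intensity $\mu g$, of the edges between the parts of a known partition. Label the parts in binary. These edges are covered by $O(\log k)$ products $A'\times B'$, one for each bit and each way of differing in it. We sample each product, and keep an edge only if it lies in $P$ and that bit is its first differing one.

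To sample a product, build a balanced tree on $B'$. For a tree node $Y$ and independent standard exponentials $E_b$, the variable $\min_{b\in Y}E_b/g(ab)$ is exponential with rate $\sum_{b\in Y}g(ab)$ [Cohen (1997)]. It is found by one query with weights $\beta(b)-\sigma\log E_b$. With $O(\log^3N)$ independent structures per node, all these sums are estimated within a factor $1\pm1/\log N$, with high probability.

Starting from $a$, descend the tree with probabilities proportional to the estimates, as in Bakshi et al. (2023). This proposes each $b$ with a known probability, which is at least a constant times $g(ab)/\sum_{b'\in B'}g(ab')$. Draw a Poisson number of proposals, with mean a large constant times $\mu$ times the estimated total. Thinning them gives intensity exactly $\mu g$.

Edges outside $P$ weigh at most $3k^2$ in total, and $t\le1/k$. By (A.2), the expected number of proposals is therefore $\tilde O(k)$. We abandon and repeat any run that exceeds twice this bound, so $O(\log N)$ runs suffice. Building the structures and making the proposals takes time $\tilde O(k^{1+\gamma})$. In choosing the list of times, the assumed upper bound on $g(P)$ may replace $g(P)$. □

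Call a state *$\delta$-regular* if

- $r\ge-2\delta$ on the support, and $r\le3\delta$ on loops;
- $r\le\min\{2\lambda k_i\delta,\ c+3\delta\}$ on each block $i$;
- the sum of $z_Q$ over large blossoms is at most $4S\delta$.

LEMMA 4. *Suppose that the state is $2\delta$-regular, that $M$ is a cover, and that the recursive calls succeed. After Section 3.3 there are no large blossoms, $r\le3\delta$ everywhere, $r\ge-\delta$ on the support, and*

$$D\ge\mathrm{OPT}(W,p)-O(\lambda S\delta).$$

PROOF. Initially $D\ge\mathrm{OPT}(W,p)-4m\delta$, by (2.1). Deleting $Q$ in step (a) increases no load and lowers $D$ by $z_Q/2$. So step (a) lowers $D$ by at most $6m\delta+4S\delta$. Afterwards $y\le p$, and on block $i$ we have $\ell\le2c$ and $r\le4\eta_i$.

Let $ab$ be an edge of block $i$ between two groups. Then $y(a)+y(b)\le c(ab)+4\eta_i$. At each end we have $q\le y$, and also $q\le\theta_i/2$ or $q\le y-4\eta_i$. In every case $q(a)+q(b)\le c(ab)$.

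The duals returned in step (c) are at most $q+\delta$. Thus $r\le2\delta$ between groups, while $r\le\delta$ on loops and within groups. Step (d) only raises loads within groups, by less than $2\delta$. This proves the statements about $r$.

To bound $D$, return to the duals after step (a), and write $D=\sum_CD_C$ over the groups. Apply (2.1) to an optimal cover of $(C,q)$:

$$\mathrm{OPT}(C,q)\ge D_C-\sum_{\text{its edges}}r^+-\sum_{\text{its loops}}(y-q). \tag{A.3}$$

Charge each positive edge term to its block, and each positive loop term to the block that defines $q(v)$. Every charge to block $i$ is at most $4\eta_i$.

The vertices of $A_i$ that are heavy for $i$ lie in one group. Indeed, two of them in different groups would have load above $\theta_i$, whereas $\ell\le2c\le\theta_i/16$. The same holds for $B_i$.

An edge with $r>0$ has a heavy end, and each cover has at most one edge of the block. So at most two edges are charged to $i$. A charged loop costs at least $\theta_i/2$. An optimal cover has at most one such loop in $A_i$, since two could be replaced by an edge, and likewise in $B_i$. The total charge is thus at most $16\sum_i\eta_i\le16\lambda S\delta$.

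By (2.2), the call on $C$ returns a dual value of at least $\mathrm{OPT}(C,q)-|C|\delta$. By the equality in (2.1), step (d) does not lower $D$. Summing (A.3) completes the proof. □

LEMMA 5. *Start from the state of Lemma 4. With high probability, the state is $\delta$-regular after every move of the scale. At any $R>0$, at most $O(\lambda S/R)$ vertices are exposed.*

PROOF. We use induction on the moves. Within a move, we treat the blocks in increasing order of $\theta_i$. We prove in addition that $r\le\eta_i$ on sampled blocks.

The bounds on the support and on loops follow from (M4) and (M3). By (M2), the sum over large blossoms is at most $2\delta\lceil S/h\rceil\min(h,m)\le4S\delta$.

On a whole block, $\ell\le\bar c+3\delta$ holds when the block enters $H$, and (M3) preserves it. In particular, Lemma 2 applies. For both coarse and fine whole blocks this gives $r\le\min(\theta_i,\eta_i)+3\delta$, which implies the required bound.

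Consider a sampled block. Drop its index and put $\sigma=2k\delta$, so that $4\delta\le\sigma\le\theta/8$. Edges within $A$ or within $B$ belong to blocks with smaller $\theta$. By induction, their loads are at most $\theta/16+3\delta<\theta/4$.

Write $Z(uv)=\sum_{Q\ni u,v}z_Q$. Laminarity gives $Z(uv)\ge\min\{Z(uw),Z(vw)\}$. So if $w$ maximizes $y$ on $A\cup B$, then $\ell(uv)\le\max\{\ell(uw),\ell(vw)\}$. The pair of greatest load is therefore found among the pairs containing $w$. If its load exceeds $\theta$, it is an edge $a_0b_0$ of the block, as asserted in Section 3.2.

Up to terms that depend on one vertex, $\ell$ is a distance in the blossom tree, where the edge above $Q$ has length $z_Q/2$. By the four-point property of trees, the largest of

$$\ell(ab)+\ell(a_0b_0),\qquad \ell(ab_0)+\ell(a_0b),\qquad \ell(aa_0)+\ell(bb_0)$$

is attained at least twice, for $a\ne a_0$ and $b\ne b_0$. The third sum is below $\theta/2$. Hence, whenever $\ell(a_0b_0)\ge\theta/2$,

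$$\ell(ab)=\hat\ell(ab)\quad\text{if either side is positive}. \tag{A.4}$$

Here $\hat\ell$ is formed from the current loads. For $a=a_0$ or $b=b_0$ the identity is trivial.

Put $\Phi=\sum_{A\times B}\exp(r/\sigma)$. At the start of the scale, $\Phi\le3k^2$. Consider the period during which one sample $K$ is used, and let $P$ be the set of edges with $\exp(r/\sigma)>3$ at its start. Loads change by at most $\sigma$ in the period. The terms outside $P$ therefore never sum to more than $9k^2$.

Suppose that $P$ is nonempty. By (A.4), it is the set $P$ of Lemma 3 for the weights (3.1), and $g=\exp(r/\sigma)$ on it. The loads of $a_0b_0$ and of all edges of $P$ stay above $7\theta/8$. So (A.4) continues to apply, and the change of load on $P$ has the form $\sigma\{\phi(a)-\phi(b)\}$. Edges of $K$ start with $r>3\delta$, so by (M3) their loads never exceed their starting values.

Inequality (A.1) now shows that, throughout the period, $\Phi$ exceeds its starting value by at most $14k^2$. There are at most $S$ periods, so $\Phi\le17k^2S\le N^{O(1)}$. This verifies the hypothesis of Lemma 3 for the next sample. It also gives $r\le\sigma\log\Phi\le\lambda k\delta$, by the choice of $\lambda$. Lemma 3 covers all functions $\phi$ at once, so it does not matter that the moves depend on $K$.

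It remains to count the exposed set $F$. Let $y_0$ and $D_0$ refer to the state of Lemma 4. Apply (2.1) to the current matching, first with the initial duals and then with the current ones:

$$c(M)+\sum_Fy_0\ge D_0-3m\delta,\qquad D\ge c(M)-2m\delta+\sum_Fy_0+|F|R\delta.$$

An optimal cover has at most one edge per block, so (2.1) also gives

$$D\le\mathrm{OPT}(W,p)+2\sum_i\eta_i+3m\delta.$$

Together with Lemma 4, these inequalities yield $|F|R=O(\lambda S)$. □

PROOF OF THE MAIN THEOREM. The initial state of Solve is a $2\Lambda$-regular cover. By Lemmas 4 and 5, each scale ends with a $\delta$-regular cover, since the added loops have $0\le r\le3\delta$.

The final searches satisfy the hypothesis of Lemma 2. They leave $r\ge-2\delta$ on the support and $r\le3\delta$ on loops. On block $i$ they leave $r\le2\eta_i+3\delta\le6\lambda m\delta$. By induction on $m$, Solve returns an $\varepsilon$-optimal state.

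Call $\mathrm{Solve}(V,\Lambda,\varepsilon/(2n))$. Two loops of the returned cover would lie in different nodes. The edge between their vertices would have load at least $2\Lambda-1$, which is impossible. Since $n$ is even, the cover has no loop. By (2.2), its cost is within $\varepsilon$ of the minimum.

The recursion has depth at most $\log_2n$, and each level divides the accuracy by at most $12\lambda n$. So $L=O(\log^2N)$ scales suffice in every call, whatever the value of $h\ge2$. The sums rounded in step (d) are at most $2\Lambda+3\delta$, as a cycle edge of $Q$ shows. Binary search therefore performs the rounding in time $\tilde O(m)$.

Consider one scale. There are $O(\sqrt S)$ unit steps, each with $\|H\|=\tilde O(S)$. The samples drawn during them cost

$$\tilde O\Big(\sum_i(1+\sqrt S/k_i)\,k_i^{1+\gamma}\Big)=\tilde O(S^{1+\gamma}+S^{3/2}).$$

In the interval $\rho\le R<2\rho$, put $\kappa=\rho^2/S\ge1$. By Lemma 5 there are $\tilde O(S/\rho)$ augmentations. The sampled blocks have sizes that are powers of two above $\kappa$, so there are $O(1+\rho/\kappa)=O(S/\rho)$ interruptions. Each search costs $\tilde O(S\kappa^\gamma)$, and the samples together cost $\tilde O(S^{1+\gamma}+S\rho\kappa^{\gamma-1})$. The interval therefore costs

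$$\tilde O\big(S^{1+\gamma}+S^{2-\gamma}\rho^{2\gamma-1}\big).$$

The second term is monotone in $\rho\in[\sqrt S,S]$, with end values $S^{3/2}$ and $S^{1+\gamma}$.

Put $a=\max(3/2,1+\gamma)$. Apart from the recursion, a scale costs $\tilde O(m^a)$. By Lemma 5 it alters $O(\lambda h)$ prices. Hence there are $\tilde O(1)$ final searches, each of cost $\tilde O(m^{1+\gamma})$.

Nontrivial groups are disjoint and have at most $m/h$ points. Over all scales of one call,

$$\sum_{|C|>1}|C|^a\le Lm(m/h)^{a-1}\le m^a/2.$$

The work thus decreases geometrically with the depth, and the total is $\tilde O(n^a)$. A union bound over the $N^{O(1)}$ randomized steps completes the proof. □

PROOF OF THEOREM 1. We first check (A1), for any fixed norm or its square. Call two dyadic cubes of side $s$ *far* if their centers are at least $Cs$ apart. For a large constant $C$, children of far cubes are far. Take as blocks the point sets of far pairs of nonempty cubes whose parents are not far. These partition the edges and satisfy (2.3). Each cube occurs in $O(1)$ pairs, and $O(\log 2U)$ side lengths occur.

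For (A2) we use the theorem of Agarwal and Matoušek (1995). Let $b\ge3$, $j=\lfloor b/2\rfloor$ and $k\le s\le k^j$. Half-space emptiness queries on $k$ points of $\mathbb R^b$ can be answered in time $O(ks^{-1/j}\log k)$, with amortized update time $O(s^{1+\nu}/k)$. Taking $s=k^{2j/(j+1)}$ and renaming $\nu$, both times are $O(k^{1-2/(j+1)+\nu})$.

The inequality $|u-v|-w(v)<t$ holds exactly when

$$w(v)>-t\quad\text{and}\quad|u-v|^2<\{t+w(v)\}^2.$$

The second condition is a half-space condition on $(v,\,w(v),\,|v|^2-w(v)^2)\in\mathbb R^{d+2}$. The first is a one-dimensional range restriction, which costs a logarithmic factor [Willard and Lueker (1985)]. Weak inequalities are treated in the same way.

To pass from emptiness to minimization, we use the random-order device of Chan (1999). Give the stored points random priorities and add a range restriction on priority. Repeatedly find the first point whose value is below the best found so far. With high probability there are $O(\log N)$ improvements. Return the point of least index that attains the minimum, using a range restriction on indices. The answers, and hence all later operations, are then independent of the priorities.

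Thus (A2) holds with $\gamma=1-2/(\lfloor d/2\rfloor+2)+\nu$. This is below $1/2$ for $d\le3$ and small $\nu$. The Main Theorem gives the result. □

PROOF OF THEOREM 2. All costs are integers, so $\varepsilon=1/2$ gives an exact optimum. Condition (A1) was checked above.

For squared length, $|u-v|^2-w(v)<t$ is a half-space condition on $(v,\,|v|^2-w(v))\in\mathbb R^{d+1}$. The preceding argument gives $\gamma=1-2/(\lceil d/2\rceil+1)+\nu$, which is below $1/2$ for $d\le4$ and small $\nu$.

For $\ell_1$ and $\ell_\infty$, divide space into $O(1)$ simplicial cones on which the norm is linear. In each cone, a query minimizes a stored value over an orthant in suitable coordinates. Dynamic range trees do this in polylogarithmic time, so $\gamma=0$. □
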